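\documentclass[11pt,letterpaper]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.5em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\proofheading}[1]{\par\vspace{0.3\baselineskip}\noindent\textbf{#1}\enspace}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
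\newcommand{\cM}{\mathcal{M}}

\title[Multiplicative chaos is spectrally determined]{Gaussian Multiplicative
Chaos on the Circle Is Spectrally Determined}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that one can hear a Gaussian multiplicative chaos potential on the
circle. Let \(M_\gamma\) be the canonical chaos with parameter
\(0<\gamma\leq\sqrt2\), the critical value included. Then the periodic spectrum
of
\[
-\frac{\mathrm d^2}{\mathrm dx^2}+M_\gamma
\]
almost surely determines \(M_\gamma\) up to rotation and reflection, although
Hill operators are in general isospectral along infinite-dimensional tori. The
result comes from a phase retrieval theorem that holds in every dimension and
for all \(0<\gamma\leq\sqrt{2d}\): the moduli of the Fourier coefficients of
the chaos, observed only on infinitely many dyadic annuli and only up to an
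error \(o(|n|^{-d/2})\), determine the measure up to translation and point
reflection. We also deduce that a subcritical Liouville quantum gravity torus
is determined by its Bloch spectrum.

The proof treats all parameters at once and does not identify any limit law.
Near a random high frequency, the normalized coefficients are tight and
nondegenerate, and every limit is the Fourier transform of a noise with
independent local phases. Third-order correlations of the moduli recover the
energy measure of this noise, and local logarithmic averages of the energy
measure recover the Gaussian field.
\end{abstract}
\maketitle

\section{Introduction and main results}
\label{sec:introduction}

\subsection{The inverse problem and the main theorems}

The Fourier coefficients of Gaussian multiplicative chaos on the circle tend to
zero almost surely, even at the critical parameter
\cite{GarbanVargas,CCFGRajchman}. At high frequency they look like noise. Their
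moduli are nevertheless spectral data: to first order, they are the lengths of
the spectral gaps of the Schr\"odinger operator whose potential is the chaos.
This raises an inverse question. How much of the measure can be recovered from
the spectrum, or from the moduli of its Fourier coefficients? We show that all
of it can be recovered, up to the unavoidable symmetries.

Write \(\T=\R/(2\pi\Z)\) and \(e_n(x)=e^{in\cdot x}\). Let \(\cM\) be the Polish
space of finite positive Borel measures on \(\T^d\), and put
\(\widehat\mu(n)=\int e_n\dd\mu\). Let \(\phi\) be the centered generalized
Gaussian field on \(\T^d\) with covariance
\begin{equation}
\label{eq:covariance}
\E[\phi(x)\phi(y)]
=\frac1{|\mathbb S^{d-1}|}\sum_{n\in\Z^d\setminus\{0\}}\frac{e_n(x-y)}{|n|^d}.
\end{equation}
For \(d=1\) this is the circle covariance \(-\log|e^{ix}-e^{iy}|\), and for
\(d=2\) the field is the Gaussian free field on the torus. Let
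\(\phi_\varepsilon\) be its convolution with a smooth, even, nonnegative,
compactly supported mollifier at scale \(\varepsilon\).

\begin{definition}
\label{def:chaos}
For \(0<\gamma\leq\sqrt{2d}\), the canonical chaos is the weak limit in
probability
\begin{equation}
\label{eq:chaos}
M_\gamma(\mathrm dx)=\lim_{\varepsilon\downarrow0}a_\varepsilon
\exp\Bigl(\gamma\phi_\varepsilon(x)
-\frac{\gamma^2}2\E[\phi_\varepsilon(x)^2]\Bigr)\dd x,
\end{equation}
where \(a_\varepsilon=1\) if \(\gamma<\sqrt{2d}\), and
\(a_\varepsilon=\sqrt{\log(1/\varepsilon)}\) if \(\gamma=\sqrt{2d}\).
\end{definition}

See \cite{Kahane,RhodesVargas,Berestycki,DRSV,JunnilaSaksman,Lacoin} for the
construction.

\begin{definition}
Two measures \(\mu,\mu'\in\cM\) are \emph{congruent} if \(\mu'=g_*\mu\) for a
map of the form \(g(x)=x_0+x\) or \(g(x)=x_0-x\). A Borel set
\(\cG\subset\cM\) is \emph{typical} if \(\P(M_\gamma\in\cG)=1\).
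\end{definition}

For \(d=1\) and \(\mu\in\cM\), let \(L_\mu=-\mathrm d^2/\mathrm dx^2+\mu\) be the
self-adjoint operator on \(L^2(\T)\) with quadratic form
\(\int|u'|^2\dd x+\int|u|^2\dd\mu\). Its eigenvalues, counted with multiplicity,
form the \emph{periodic spectrum} of \(\mu\). Congruent measures have the same
periodic spectrum. The main theorem is the converse for chaos.

\begin{theorem}[Circle GMC is spectrally determined]
\label{thm:hill}
Let \(d=1\) and \(0<\gamma\leq\sqrt2\). There is a typical set \(\cG\) such that
any two measures in \(\cG\) with the same periodic spectrum are congruent.
\end{theorem}

We derive it from the following statement about Fourier coefficients. Put
\[
A_N=\{n\in\Z^d:2^N\leq|n|<2^{N+1}\}.
\]

\begin{theorem}[Phase retrieval from the Fourier tail]
\label{thm:moduli}
Let \(d\geq1\) and \(0<\gamma\leq\sqrt{2d}\), and let \(\mathcal N\subset\mathbb N\)
be a deterministic infinite set. There is a typical set \(\cG\) such that any
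\(\mu,\mu'\in\cG\) satisfying
\begin{equation}
\label{eq:same-moduli}
2^{dN/2}\max_{n\in A_N}
\bigl||\widehat\mu(n)|-|\widehat{\mu'}(n)|\bigr|\longrightarrow0,
\qquad N\to\infty,\quad N\in\mathcal N,
\end{equation}
are congruent.
\end{theorem}

Thus the phases of all the coefficients, including the low ones, are encoded in
the moduli at infinity. This is a feature of the exponential. For the field
\(\phi\) itself, the phases are independent of the moduli.

Theorem~\ref{thm:moduli} also applies to Liouville quantum gravity. For \(d=2\)
and \(\theta\in\R^2\setminus\Z^2\), the \emph{Bloch eigenvalues}
\(\lambda_j(\theta)\) of \(\mu\) are the eigenvalues of the Laplacian with area
measure \(\mu\), twisted by \(\theta\):
\begin{equation}
\label{eq:bloch}
-(\nabla+i\theta)^2u=\lambda u\mu\qquad\text{on }\T^2.
\end{equation}
A precise definition is given in Section~\ref{subsec:bloch}.

\begin{theorem}[The Bloch spectrum determines an LQG torus]
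\label{thm:bloch}
Let \(d=2\) and \(0<\gamma<2\). There is a typical set \(\cG\) such that any two
measures in \(\cG\) having the same Bloch eigenvalues for all \(\theta\) in some
nonempty open subset of \(\R^2\setminus\Z^2\) are congruent.
\end{theorem}

\subsection{Previous work}

Garban and Vargas \cite{GarbanVargas} proved that subcritical chaos on the
circle is Rajchman. For \(\gamma<1/\sqrt2\) they also found a Gaussian-mixture
limit for its coefficients, with variance governed by the chaos of parameter
\(2\gamma\). Cai, Chen, Fang and Guo proved the Rajchman property at criticality
\cite{CCFGRajchman}. They later obtained a conditionally stable limit for
neighboring critical coefficients, together with an integral test for their
almost-sure size \cite{CCFGAsymptotics}; see also Wong \cite{Wong}. These papers
solve direct problems, and their limit theorems suggest that the high
frequencies retain spatial information. The limits are complex-valued, however,
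and the results do not say what remains once the phases are discarded.

On the inverse side, the whole measure determines the field. This is due to
Berestycki, Sheffield and Sun \cite{BSS} for the planar free field, and to Vihko
\cite{Vihko} for more general fields. Berestycki and Wong
\cite[Conjecture~1]{BerestyckiWong} conjectured that the spectrum of the
Liouville Laplacian already determines the field; see also
\cite[Problem~4.1]{BerestyckiSurvey}. Theorem~\ref{thm:hill} answers the
corresponding question for the Schr\"odinger operator on the circle.
Theorem~\ref{thm:bloch} answers it for the Liouville Laplacian on the torus when
twisted spectra are available.

The classical theory of Hill's equation points the other way. The potentials
with a given periodic spectrum form a torus with one circle for each open gap,
and the Korteweg--de Vries flow moves along this torus. See McKean and Trubowitz
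\cite{McKeanTrubowitz} and, for singular potentials, Kappeler and Topalov
\cite{KappelerTopalov}. Randomness alone does not remove this ambiguity: the
same flow preserves white noise \cite{QuastelValko,Oh}. Theorem~\ref{thm:hill}
says that each isospectral torus contains at most one congruence class of
typical chaos measures. In higher dimensions the periodic inverse problem is
more rigid; see \cite{ERT}.

We are not aware of an earlier result that recovers multiplicative chaos from a
single spectrum or from Fourier moduli.

\subsection{Why the inverse problem requires a different mechanism}

First, no deterministic argument can prove Theorem~\ref{thm:hill} or
Theorem~\ref{thm:moduli}. The isospectral tori are there, and one may change the
phases of a smooth positive density without changing its Fourier moduli. The
missing information must be extracted from the statistics of the moduli.

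Second, those statistics depend on the parameter. For small \(\gamma\), a
coefficient is a sum of many comparable terms. At criticality, a few microscopic
cells dominate it and the mass has no first moment. We need an argument that
covers both cases, and everything between them, without knowing the limit law or
even the normalization.

Third, any statistic of the moduli sees the intensity of the high-frequency
fluctuations, which is a different measure from \(M_\gamma\) and may be atomic.
The chaos has to be rebuilt from this auxiliary measure.

\subsection{Main probabilistic ideas}

\proofheading{Normalization by the quadratic mass.}
We compare a coefficient at frequency about \(2^N\) with the square root of
\(\sum_IM(I)^2\), where \(I\) runs over cells of side \(2^{-N}\). The argument of
Dekking and Host \cite{DekkingHost} shows that the logarithm of this sum is tight
around its mean. Parseval's identity bounds a randomly chosen coefficient from
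above. Resampling one Gaussian layer of the field bounds it from below.

\proofheading{Limits with independent local phases.}
We modulate the chaos by a random character from \(A_N\), normalize, and pass to
a subsequential limit. Shifting a piece of the measure by a fraction of a
wavelength rotates its phase, and separated pieces can be shifted independently.
It follows that every limit is a mixture of noises made of a Gaussian part and of
atoms with independent uniform phases. Each such noise has an energy measure
\(\rho\).

\proofheading{Intensity correlations.}
For these noises, averages of products of three squared moduli determine the real
part of the bispectrum of \(\rho\). This idea comes from intensity
interferometry \cite{Gamo}, and the accompanying sign ambiguity is familiar there
\cite{PAC}; see \cite{JamingKolountzakis} for the mathematics of triple
correlations. We account for the atoms by a cumulant computation. We remove the
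sign ambiguity by showing that the Fourier phases of \(\rho\) satisfy no
multiplicative relation.

\proofheading{Recovery of the field.}
The logarithm of the \(\rho\)-mass of a small cube is \(2\gamma\) times the coarse
field, plus a term that averages out in space. As in \cite{BSS,Vihko}, averaging
these logarithms returns the field, and hence the chaos. The spectral theorems
then follow from deterministic estimates.

\subsection{Scope and organization}

The theorems assert uniqueness within a set of full probability, which is the
most that the isospectral tori allow. They give no rate of reconstruction. We do
not prove the conjecture of Berestycki and Wong, which concerns a single spectrum
of the Liouville Laplacian in a planar domain.

Section~\ref{sec:size} sets up the scale decomposition and determines the size of
a typical coefficient. Section~\ref{sec:limits} describes the high-frequency
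limits. Section~\ref{sec:phases} recovers their energy measure from the moduli.
Section~\ref{sec:field} recovers the field and proves Theorem~\ref{thm:moduli}.
Section~\ref{sec:spectra} proves Theorems~\ref{thm:bloch} and~\ref{thm:hill}.
Unless indicated otherwise, constants \(c,C>0\) depend only on \(d\), \(\gamma\)
and the kernel fixed below.

\section{The size of a typical coefficient}
\label{sec:size}

This section constructs deterministic numbers \(b_N\) that give the order of
magnitude of a coefficient chosen at random in \(A_N\). The same bounds are
proved locally, since the recovery of the field will use small cubes.

\subsection{The kernel and the scale field}

We use the decomposition of \cite[Section~6.1]{CCFGRajchman}, written in dimension
\(d\). Fix a radial, radially nonincreasing function
\(\kappa\in C_c^\infty(\R^d)\), supported in the unit ball, with \(\kappa(0)=1\)
and \(\widehat\kappa\geq0\). The normalized autocorrelation of a small radially
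decreasing bump is an example. We regard functions supported in the unit ball as
functions on \(\T^d\). Let \((X_t)_{t\geq0}\) be the centered Gaussian field with
\[
\E[X_t(x)X_s(y)]=\int_0^{t\wedge s}\kappa\bigl(e^u(x-y)\bigr)\dd u.
\]
For \(n\neq0\), the \(n\)-th Fourier coefficient of the covariance of
\(X_\infty\) is
\[
\frac1{(2\pi)^d|n|^d}\int_0^{|n|}\widehat\kappa(v)v^{d-1}\dd v,
\qquad\text{and}\qquad
\frac1{(2\pi)^d}\int_0^\infty\widehat\kappa(v)v^{d-1}\dd v
=\frac1{|\mathbb S^{d-1}|}.
\]
Its deficit from \eqref{eq:covariance} is therefore nonnegative and rapidly
decreasing. Hence there is an independent smooth stationary Gaussian field \(Y\)
such that
\[
H:=X_\infty+Y\stackrel{\mathrm{law}}=\phi+G_0,
\]
where \(G_0\) is a centered Gaussian constant independent of \(\phi\). Put
\(H_s=X_s+Y\), and let \(M\) be defined by \eqref{eq:chaos} with \(H\) in place of
\(\phi\). Then \(M\) has the law of \(M_\gamma\) multiplied by an independent
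lognormal constant. We work with \(M\) until the end of Section~\ref{sec:field}.

The next proposition collects the standard facts that we need. Cubes are open and
parallel to the axes, except in partitions, where they are half-open. Put
\(Q_0=(0,1)^d\).

\begin{proposition}
\label{prop:standard}
For every \(s\geq0\), one has \(M=e^{\gamma H_s}M^s\), where \(M^s\) is a
measurable function of \((X_t-X_s)_{t\geq s}\). Moreover, the following hold.
\begin{enumerate}
\item The measure \(M^s\) is stationary and independent of
\(\bigl(Y,(X_t)_{t\leq s}\bigr)\). Its restrictions to open sets at mutual
distances greater than \(e^{-s}\) are independent.
\item If \(Q\) is a cube of side \(e^{-s}\), then \(M^s|_Q\) has the law of
\(e^{-(d+\gamma^2/2)s}\) times the image of \(M^0|_{Q_0}\) under the homothety
from \(Q_0\) onto \(Q\).
\item The variable \(M^0(Q_0)\) is positive and has finite moments of every real
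order \(p<1\).
\end{enumerate}
\end{proposition}

\begin{proof}
The measure \(M\) is also the limit in probability of
\(a_{e^{-t}}\exp(\gamma H_t-\frac{\gamma^2}2\E H_t^2)\dd x\). This is proved in
\cite{Berestycki} for subcritical \(\gamma\), and in
\cite{DRSV,JunnilaSaksman} and \cite[Section~1]{Lacoin} at criticality. These
results apply on the torus after lifting small cubes. The factorization, (i) and
(ii) now follow from the corresponding properties of \(X_t-X_s\), because
\(a_{e^{-t}}/a_{e^{-(t-s)}}\to1\). For (iii), see \cite{RhodesVargas} and
\cite{DRSV}.
\end{proof}

Derivatives of \(X_s\) and \(H_s\) of order \(j\geq1\) have variance
\(O(e^{2js})\). The Sobolev inequality on a rescaled cube \(Q\) of side
\(e^{-s}\) therefore gives
\begin{equation}
\label{eq:regularity}
\E\sup_Q|\nabla H_s|\leq Ce^s,
\qquad
\E\sup_Q\bigl(|X_s|+|H_s|\bigr)\leq C(1+s).
\end{equation}

\subsection{Tightness of the quadratic mass}

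For \(\mu\in\cM\) and \(t\geq0\), define
\[
\cS_t(\mu)=(\mu\otimes\mu)\{(x,y):|x-y|\leq e^{-t}\}.
\]
For any partition of \(\T^d\) into equal cubes \(I\) of side comparable to
\(e^{-t}\), this quantity is comparable to \(\sum_I\mu(I)^2\). In particular,
\begin{equation}
\label{eq:quadratic-basic}
\cS_{t+1}(\mu)\leq\cS_t(\mu)\leq C\cS_{t+1}(\mu),
\qquad
ce^{-dt}\mu(\T^d)^2\leq\cS_t(\mu)\leq\mu(\T^d)^2.
\end{equation}

\begin{lemma}
\label{lem:tightness}
There is a deterministic function \(\ell\), with \(\ell(t)\geq-dt-C\), such that
for \(0\leq s\leq t\) and every cube \(Q\) of side \(e^{-s}\),
\[
\E\bigl|\log\cS_t(M|_Q)-\ell(t)\bigr|\leq C(1+s).
\]
\end{lemma}

\begin{proof}
Put \(\mathcal L_t=\log\cS_t(M^0|_{Q_0})\) and \(\ell(t)=\E\mathcal L_t\). By
\eqref{eq:quadratic-basic} and Proposition~\ref{prop:standard}(iii),
\(\mathcal L_t\) is integrable, \(\ell(t)\geq-dt-C\), and
\begin{equation}
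\label{eq:ell-increments}
0\leq\ell(t-s)-\ell(t)\leq C(1+s).
\end{equation}
For a cube \(Q\) of side \(e^{-s}\), the variable
\[
\mathcal L^Q=\log\cS_t(M^s|_Q)+(2d+\gamma^2)s
\]
has the law of \(\mathcal L_{t-s}\). Since \(M=e^{\gamma H_s}M^s\) and
\(M^0=e^{\gamma X_s}M^s\), estimate \eqref{eq:regularity} gives
\begin{equation}
\label{eq:cube-comparison}
\E\bigl|\log\cS_t(M|_Q)-\mathcal L^Q\bigr|
+\E\bigl|\log\cS_t(M^0|_Q)-\mathcal L^Q\bigr|\leq C(1+s).
\end{equation}

Take \(s=2\), and choose two such cubes \(Q,Q'\subset Q_0\) at distance greater
than \(e^{-2}\). Then \(\mathcal L^Q\) and \(\mathcal L^{Q'}\) are independent.
Monotonicity of \(\cS_t\) in the measure and \eqref{eq:cube-comparison} yield
\[
\ell(t)\geq\E\max(\mathcal L^Q,\mathcal L^{Q'})-C
=\ell(t-2)+\tfrac12\E|\mathcal L^Q-\mathcal L^{Q'}|-C.
\]
As \(\ell(t)\leq\ell(t-2)\), Jensen's inequality shows that
\(\E|\mathcal L_u-\ell(u)|\leq C\) for every \(u\geq0\). Combine this with
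\eqref{eq:ell-increments} and \eqref{eq:cube-comparison}.
\end{proof}

\subsection{Upper and lower bounds}

Put \(t_N=N\log2\) and \(b_N=e^{\ell(t_N)/2}\), so that
\begin{equation}
\label{eq:b-lower}
b_N\geq c2^{-dN/2}.
\end{equation}
Let \(\xi_N\) be uniform on \(A_N\) and independent of the field. Define a complex
measure \(\Lambda_N\) and a positive measure \(\sigma_N\) by
\[
\Lambda_N(\chi)=\frac1{b_N}\int\chi\,e_{\xi_N}\dd M,
\qquad
\sigma_N(\mathrm dx)=\frac1{b_N^2}M\bigl(\overline B(x,2^{-N})\bigr)M(\mathrm dx).
\]
The total masses \(\sigma_N(\T^d)=b_N^{-2}\cS_{t_N}(M)\) form a tight family. This
follows from Lemma~\ref{lem:tightness} on covering the torus by finitely many unit
cubes.

\begin{lemma}
\label{lem:upper}
For every bounded Borel function \(\chi\),
\[
\E\bigl[|\Lambda_N(\chi)|^2\bigm|M\bigr]\leq C\sigma_N(|\chi|^2).
\]
\end{lemma}

\begin{proof}
Choose \(\varepsilon_0\in(0,1]\) such that
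\(\widehat\kappa\geq\widehat\kappa(0)/2\) on \(B(0,2\varepsilon_0)\). The function
\(K(x)=\kappa(2^Nx/\varepsilon_0)\) has nonnegative Fourier coefficients, which
are at least \(c2^{-dN}\) on \(A_N\). Hence
\[
\frac1{\#A_N}\sum_{n\in A_N}|\widehat{\chi M}(n)|^2
\leq C\iint K(x-y)\chi(x)\overline{\chi(y)}\,M(\mathrm dx)M(\mathrm dy).
\]
Now use \(0\leq K\leq\mathbf 1_{\overline B(0,2^{-N})}\) and
\(2|\chi(x)\chi(y)|\leq|\chi(x)|^2+|\chi(y)|^2\).
\end{proof}

\begin{lemma}
\label{lem:lower}
Let \(Q\) be a cube of side \(e^{-s}\), where \(s\geq0\). Let \(\chi\geq0\) be
continuous and at least \(1\) on a neighborhood of \(\overline Q\). Then, for
\(u\geq1\),
\[
\limsup_{N\to\infty}\P\bigl(|\Lambda_N(\chi)|\leq e^{-u}\bigr)
\leq\frac{C(1+s)}u.
\]
\end{lemma}

\begin{proof}
Condition on \(\xi_N=n\), and put \(v=t_N+3\). The layer \(X_{v+1}-X_v\) has a
covariance function \(\psi\) with \(0\leq\psi\leq1\) and \(\psi(0)=1\), supported
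in \(\overline B(0,e^{-v})\). There is \(\delta>0\), depending only on \(\kappa\),
such that \(\psi\geq1/2\) on \(B(0,\delta e^{-v})\). On the support of \(\psi\), we
have \(|n\cdot x|\leq2e^{-3}<\pi/12\).

Partition the torus into equal cubes \(I\) of side comparable to \(2^{-N}\), with
centers \(x_I\), such that \(I\subset B(x_I,\delta e^{-v})\). Keep the cubes that
meet \(Q\). For large \(N\), we have \(\chi\geq1\) on each of them. Split them
into a bounded number of classes, in each of which the centers are more than
\(2e^{-v}\) apart and the angles \(n\cdot x_I\) lie within \(\pi/12\) of a common
angle \(\alpha\), modulo \(2\pi\). Then
\begin{equation}
\label{eq:classes}
\cS_{t_N}(M|_Q)\leq C\max_{\mathcal C}\sum_{I\in\mathcal C}M(I)^2,
\end{equation}
where the maximum is over the classes.

Fix a nonempty class \(\mathcal C\). The variables
\(\zeta_I=(X_{v+1}-X_v)(x_I)\), \(I\in\mathcal C\), are independent standard
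Gaussians. The functions \(\psi_I=\psi(\cdot-x_I)\) have disjoint supports.
Gaussian regression of the layer on \(\zeta=(\zeta_I)\) gives
\[
M=\exp\Bigl(\gamma\sum_{I\in\mathcal C}\zeta_I\psi_I\Bigr)M^\circ,
\]
where \(M^\circ\) is independent of \(\zeta\). Condition also on \(M^\circ\), and
put
\[
m_I=M^\circ(I),\qquad
\|m\|^2=\sum_{I\in\mathcal C}m_I^2,\qquad
F(\zeta)=\int\chi(x)\cos(n\cdot x-\alpha)\,M(\mathrm dx).
\]
The cosine is at least \(1/2\) on the support of each \(\psi_I\). Therefore
\[
\frac{\partial F}{\partial\zeta_I}\geq\frac\gamma4e^{-\gamma|\zeta_I|}m_I.
\]
Let \(w=m/\|m\|\), and write \(\zeta=\zeta'+\tau w\), where \(\tau\) is a standard
Gaussian independent of \(\zeta'\). Put \(V=\sum_Iw_I^2|\zeta'_I|\), so that
\(\E V\leq1\). By convexity of the exponential,
\[
\frac{\mathrm d}{\mathrm d\tau}F(\zeta'+\tau w)
\geq\frac\gamma4\|m\|\sum_Iw_I^2e^{-\gamma|\zeta_I|}
\geq\frac\gamma4\|m\|e^{-\gamma(V+|\tau|)}.
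\]
Take \(R=u/(4\gamma)\). If \(V\leq R\), the set of \(\tau\in[-R,R]\) for which
\(|F|\leq e^{-u}\|m\|\) has length at most \(Ce^{-u/2}\). It follows that
\[
\P\bigl(|F|\leq e^{-u}\|m\|\bigr)\leq\frac2R+Ce^{-u/2}\leq\frac Cu.
\]
Moreover, \(M(I)\leq e^{\gamma|\zeta_I|}m_I\). Markov's inequality gives
\(\sum_IM(I)^2\leq e^{2u}\|m\|^2\) outside an event of probability
\(Ce^{-2u}\).

We have \(|F|\leq b_N|\Lambda_N(\chi)|\). A union bound over the classes and
\eqref{eq:classes} thus show that, with probability at least \(1-C/u\),
\[
b_N^2|\Lambda_N(\chi)|^2\geq ce^{-4u}\cS_{t_N}(M|_Q).
\]
By Lemma~\ref{lem:tightness}, \(\cS_{t_N}(M|_Q)\geq e^{-u}b_N^2\) with probability
at least \(1-C(1+s)/u\). Rescaling \(u\) completes the proof.
\end{proof}

\section{High-frequency limits and their energy measures}
\label{sec:limits}

We now let \(N\to\infty\). Uniqueness of the limit is never needed. We show that
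every subsequential limit has the same form, and that it carries a measure in
which the coarse field appears as a multiplicative factor.

\subsection{Subsequential limits}

Let \(\cH^r\) denote the complex \(L^2\)-Sobolev space of order \(r\) on \(\T^d\).
By Lemma~\ref{lem:upper},
\[
\E\bigl[\|\Lambda_N\|_{\cH^{-3d/4}}^2\bigm|M\bigr]\leq C\sigma_N(\T^d).
\]
Hence \((\Lambda_N)\) is tight in \(\cH^{-d}\), and the variables
\[
\bigl(H,(H_s)_{s\in\mathbb N},\sigma_N,\Lambda_N\bigr)
\in\cH^{-d}\times C^\infty(\T^d)^{\mathbb N}\times\cM\times\cH^{-d}
\]
are tight. Fix any subsequential limit in law, and denote it by
\((H,(H_s),\sigma,\Lambda)\). For \(s\in\mathbb N\), put
\(\Lambda^s=e^{-\gamma H_s}\Lambda\).

Call a finite family of sets \emph{\(s\)-separated} if their mutual distances
exceed \(e^{-s}\).

\begin{lemma}
\label{lem:limit-properties}
The limit has the following properties.
\begin{enumerate}
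\item The noise \(\Lambda^s\) is independent of \(H_s\).
\item Let \(U_1,\ldots,U_m\) be open sets, let \(\theta_i\in\T^d\), and let
\(|\omega_i|=1\). If both \((U_i)\) and \((U_i+\theta_i)\) are \(s\)-separated,
then the families
\[
\bigl(\Lambda^s(\chi)\bigr)_{i\leq m,\ \chi\in C_c^\infty(U_i)}
\qquad\text{and}\qquad
\bigl(\omega_i\Lambda^s(\chi(\cdot-\theta_i))\bigr)_{i\leq m,\ \chi\in C_c^\infty(U_i)}
\]
have the same law.
\item For smooth functions \(\chi_1,\ldots,\chi_m\) and \(\lambda>0\),
\[
\P\Bigl(\sum_i|\Lambda(\chi_i)|^2>\lambda\sum_i\sigma(|\chi_i|^2)\Bigr)
\leq\frac C\lambda.
\]
\item For every Borel set \(D\),
\(\E\bigl[\sigma(D)/(1+\sigma(\T^d))\bigr]\leq|D|\).
\end{enumerate}
\end{lemma}

\begin{proof}
Before the limit,
\(\Lambda_N^s:=e^{-\gamma H_s}\Lambda_N=b_N^{-1}e_{\xi_N}M^s\) is independent of
\(H_s\). Multiplication is continuous from \(C^\infty\times\cH^{-d}\) to
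\(\cH^{-d}\), so (i) follows.

For (ii), condition on \(\xi_N\). Choose \(\theta_i^N\) within \(\pi2^{-N}\) of
\(\theta_i\) such that \(\omega_ie_{\xi_N}(\theta_i^N)=1\). Then
\[
\omega_i\Lambda_N^s\bigl(\chi(\cdot-\theta_i^N)\bigr)
=\frac1{b_N}\int\chi(y)e_{\xi_N}(y)\,M^s(\theta_i^N+\mathrm dy).
\]
For large \(N\), the sets \(U_i+\theta_i^N\) are still \(s\)-separated. By
Proposition~\ref{prop:standard}(i), these variables have the same joint law as the
variables \(\Lambda_N^s(\chi)\). Tightness in \(\cH^{-d}\) allows us to replace
\(\theta_i^N\) by \(\theta_i\) in the limit.

Assertion (iii) holds before the limit by Lemma~\ref{lem:upper} and Markov's
inequality. It passes to the limit because the event is open. Finally, \(\sigma\)
is stationary, so the left side of (iv) defines a translation-invariant measure
of mass at most one.
\end{proof}

\subsection{Steinhaus--Gaussian noises}

For a sequence indexed by \(j\in\Z^d\), let \(\langle\,\cdot\,\rangle\) denote the
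limit of its averages over \([-J,J]^d\) as \(J\to\infty\).

\begin{definition}
Let \(Z\in\cH^{-d}\), and write \(Z_j=Z(e_j)\). We say that \(Z\) has
\emph{energy measure} \(\rho\in\cM\) if
\[
\langle Z_{j+k}\overline{Z_j}\rangle=\widehat\rho(k)
\qquad\text{for every }k\in\Z^d.
\]
\end{definition}

In that case, for every smooth \(\chi\),
\begin{equation}
\label{eq:local-energy}
\bigl\langle|Z(\chi e_j)|^2\bigr\rangle=\rho(|\chi|^2).
\end{equation}
For trigonometric polynomials, this follows by expanding the square. The general
case follows by approximation, since the averages of \(|Z_{j+k}|^2\) are
\(O((1+|k|)^d)\) uniformly in \(J\). By \eqref{eq:local-energy} and polarization,
\(\chi Z\) has energy measure \(|\chi|^2\rho\). Formula \eqref{eq:local-energy}
also shows that, for open \(U\), the restriction \(\rho|_U\) is a function of
\(Z|_U\). This function commutes with translations and ignores constant phase
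factors.

\begin{definition}
Let \(\rho\in\cM\) have atoms of mass \(\rho_p\) at distinct points \(x_p\), and
continuous part \(\rho^{\mathrm c}\). Let \(\P_\rho\) be the law of
\[
Z=\sum_p\sqrt{\rho_p}\,\omega_p\delta_{x_p}+W.
\]
Here the \(\omega_p\) are independent and uniform on the unit circle, and \(W\) is
an independent circular complex Gaussian noise with
\(\E|W(\chi)|^2=\rho^{\mathrm c}(|\chi|^2)\).
\end{definition}

We say that the atoms of \(\rho\) are \emph{rationally independent} if no
nontrivial finite integer combination of the \(x_p\) vanishes in \(\T^d\).

\begin{lemma}
\label{lem:ergodic}
Under \(\P_\rho\), the noise \(Z\) almost surely has energy measure \(\rho\). If
the atoms of \(\rho\) are rationally independent, then the sequence \((Z_j)\) is
stationary and ergodic.
\end{lemma}

\begin{proof}
Shifting the index by \(k\) multiplies \(\omega_p\) by \(e_k(x_p)\) and shifts the
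Gaussian sequence \((W_j)\). The latter has a continuous spectral measure, so it
is weakly mixing \cite[Chapter~14]{CFS}. The invariant functions of the product
system thus depend only on \((\omega_p)\). They are spanned by the monomials
\(\prod_p\omega_p^{a_p}\) with \(\sum_pa_px_p=0\). This proves the second
assertion. In general, the projection of \(Z_k\overline{Z_0}\) onto the invariant
functions is \(\widehat\rho(k)\), because \(\omega_p\overline{\omega_q}\) is
invariant only when \(p=q\). The pointwise ergodic theorem gives the first
assertion.
\end{proof}

\begin{proposition}
\label{prop:structure}
Almost surely, \(\Lambda\) has an energy measure \(\rho\), and the conditional law
of \(\Lambda\) given \(\rho\) is \(\P_\rho\).
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:ergodic}, it suffices to show that the law of \(\Lambda\) is a
mixture of laws \(\P_\rho\).

Partition \(\T^d\) into cubes \(I\) of side \(2\pi/n\), with centers \(x_I\).
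Choose smooth functions \(0\leq\chi_I\leq1\), compactly supported in the interior
of \(I\), whose sum equals one outside a set \(D_n\) with \(|D_n|\leq1/n\). For a
smooth complex function \(f\), put \(f_n=\sum_If(x_I)\chi_I\). Then
\[
\sigma(|f-f_n|^2)\leq C_f\bigl(n^{-2}\sigma(\T^d)+\sigma(D_n)\bigr).
\]
Parts (iii) and (iv) of Lemma~\ref{lem:limit-properties} imply that
\(\Lambda(f_n)\to\Lambda(f)\) in probability.

For fixed \(n\) and large \(s\), the supports of the \(\chi_I\) have
\(s\)-separated neighborhoods. Since
\(\Lambda(\chi_I)=\Lambda^s(e^{\gamma H_s}\chi_I)\), parts (i) and (ii) show that
the joint law of the \(\Lambda(\chi_I)\) is invariant under separate rotations.
List their moduli in decreasing order as \(w_1\geq w_2\geq\cdots\), padded with
zeros, and let \(y_i\) be the corresponding centers. With \(J_0\) the Bessel
function,
\begin{equation}
\label{eq:bessel-product}
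\E e^{i\operatorname{Re}\Lambda(f_n)}=\E\prod_iJ_0\bigl(w_i|f(y_i)|\bigr).
\end{equation}

Put \(\nu=\sum_iw_i^2\delta_{y_i}\). By Lemma~\ref{lem:limit-properties}(iii), its
mass is tight in \(n\). Along a subsequence, \(((w_i,y_i)_i,\nu)\) therefore
converges in law. We keep the same letters for the limit, for which
\[
\nu':=\nu-\sum_iw_i^2\delta_{y_i}\geq0.
\]
We have \(J_0(y)=e^{-y^2/4}(1+O(y^4))\) near zero, and
\(\sum_{i>m}w_i^4\leq\nu(\T^d)^2/m\). Passing to the limit in
\eqref{eq:bessel-product} gives
\[
\E e^{i\operatorname{Re}\Lambda(f)}
=\E\Bigl[e^{-\nu'(|f|^2)/4}\prod_iJ_0\bigl(w_i|f(y_i)|\bigr)\Bigr].
\]
Thus \(\Lambda\) is a mixture of noises \(\sum_iw_i\omega_i\delta_{y_i}+W'\), where
\(W'\) is circular Gaussian with intensity \(\nu'\).

For each such noise, collect all contributions located at the same atom \(x_p\)
of \(\nu\). The result is \(\sum_pz_p\delta_{x_p}+W\), where \(W\) has continuous
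intensity. The amplitudes \(z_p\) are rotation invariant, independent of each
other and of \(W\), and satisfy \(\sum_p\E|z_p|^2\leq\nu(\T^d)\). Conditionally on
the moduli \(|z_p|\), this noise has a law of the form \(\P_\rho\).
\end{proof}

\subsection{Local masses of the energy measure}

From now on, \(\rho\) denotes the energy measure of \(\Lambda\), and \(\rho^s\)
that of \(\Lambda^s\). By Lemma~\ref{lem:limit-properties} and the remarks after
\eqref{eq:local-energy},
\begin{equation}
\label{eq:energy-factorization}
\rho=e^{2\gamma H_s}\rho^s,
\qquad\rho^s\text{ is independent of }H_s.
\end{equation}
Moreover, whenever the open families \((U_i)\) and \((U_i+\theta_i)\) are
\(s\)-separated,
\begin{equation}
\label{eq:separate-translations}
\bigl(\rho^s|_{U_i}\bigr)_i
\stackrel{\mathrm{law}}=
\bigl(\rho^s(\theta_i+\cdot)|_{U_i}\bigr)_i.
\end{equation}

\begin{lemma}
\label{lem:energy-tails}
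If \(Q\) is a cube of side \(e^{-s}\), where \(s\geq1\), then
\[
\P\bigl(|\log\rho(Q)|>u\bigr)\leq\frac{Cs}u,\qquad u\geq1.
\]
In particular, \(\rho\) has full support almost surely.
\end{lemma}

\begin{proof}
Choose a smooth \(0\leq\chi\leq1\), supported in \(Q\) and equal to one near the
closed concentric cube of side \(e^{-s-1}\). Lemma~\ref{lem:lower} gives
\(\P(|\Lambda(\chi)|<e^{-u})\leq Cs/u\). By Proposition~\ref{prop:structure},
\[
\E\bigl[|\Lambda(\chi)|^2\bigm|\rho\bigr]=\rho(\chi^2)\leq\rho(Q).
\]
Hence \(\P(\rho(Q)<e^{-3u})\leq Cs/u+e^{-u}\).

For the other tail, choose a smooth \(0\leq\chi\leq1\), equal to one on \(Q\) and
compactly supported in the concentric cube \(Q'\) of side \(e^{1-s}\). For large
\(N\), we have \(\sigma_N(\chi^2)\leq b_N^{-2}\cS_{t_N}(M|_{Q'})\). Thus
\(\P(\sigma(\chi^2)>e^u)\leq Cs/u\) by Lemma~\ref{lem:tightness}. Apply
Lemma~\ref{lem:limit-properties}(iii) to the functions \(\chi e_j\),
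\(j\in[-J,J]^d\), and let \(J\to\infty\). Formula \eqref{eq:local-energy} and
Fatou's lemma give
\[
\P\bigl(\rho(\chi^2)>e^u\sigma(\chi^2)\bigr)\leq Ce^{-u}.
\]
Therefore \(\P(\rho(Q)>e^{2u})\leq Cs/u\). Rescaling \(u\) proves the lemma.
\end{proof}

\section{Recovering the energy measure from the moduli}
\label{sec:phases}

This section shows that the numbers \(|\Lambda(e_j)|\) determine \(\rho\) up to
congruence. We first exclude arithmetic coincidences. The rest of the argument is
algebraic.

\subsection{Absence of arithmetic relations}

Fix a set \(\Z^d_+\) that contains exactly one of \(k\) and \(-k\) for each
\(k\neq0\). We say that a measure \(\mu\) has \emph{independent phases} if all its
Fourier coefficients are nonzero and no nontrivial finite product of integer
powers of the numbers \(\widehat\mu(k)/|\widehat\mu(k)|\), \(k\in\Z^d_+\), equals
one.

\begin{lemma}
\label{lem:generic}
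Almost surely, the atoms of \(\rho\) are rationally independent, and \(\rho\) has
independent phases.
\end{lemma}

\begin{proof}
Fix nonzero integers \(a_1,\ldots,a_m\) and open rational balls
\(U_1,\ldots,U_m\) with disjoint closures. For the first assertion, it suffices to
show that the event
\[
\Bigl\{\text{there are atoms }x_i\in U_i\text{ with }\sum_ia_ix_i=0\Bigr\}
\]
has probability zero. Choose \(s\) and \(\delta>0\) such that
\(U_1+\theta,U_2,\ldots,U_m\) are \(s\)-separated whenever \(|\theta|<\delta\).
The measures \(\rho\) and \(\rho^s\) have their atoms at the same points. By
\eqref{eq:separate-translations}, the event above has the same probability as the
existence of atoms \(x_1\in U_1+\theta\) and \(x_i\in U_i\), \(i\geq2\), with
\(\sum_ia_ix_i=a_1\theta\). For each realization, this occurs for only countably
many \(\theta\). Integration over \(\theta\) proves the claim.

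For the second assertion, fix nonzero vectors \(k_1,\ldots,k_m\), pairwise
distinct even up to sign, and positive integers \(a_i\). It suffices to show that
\(\Phi(\rho)\neq0\) almost surely, where
\[
\Phi(\mu)=\operatorname{Im}\prod_i\widehat\mu(k_i)^{a_i}.
\]
The function \(\Phi\) is weakly continuous. It is not identically zero on
\(\cM\), as one sees from densities
\(1+\varepsilon\sum_i\cos(k_i\cdot x-\alpha_i)\).

Let \(\mathcal T_D\) be the space of real trigonometric polynomials of degree at
most \(D\). Write \(H_s=h+h'\), where \(h\) is the projection of \(H_s\) onto
\(\mathcal T_D\). Since \(\widehat\kappa(0)>0\), the Gaussian vector \(h\) is
nondegenerate when \(s\) is large. By stationarity of \(H_s\) and
\eqref{eq:energy-factorization}, it is independent of \((h',\rho^s)\). Given this
pair, the function
\[
h\longmapsto\Phi\bigl(e^{2\gamma h}e^{2\gamma h'}\rho^s\bigr)
\]
is real analytic. It is therefore either identically zero or almost surely
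nonzero. Consequently, almost surely on \(\{\Phi(\rho)=0\}\), we have
\(\Phi(e^f\rho)=0\) for every real trigonometric polynomial \(f\). Since \(\rho\)
has full support, the measures \(e^f\rho\) are weakly dense in \(\cM\). This would
force \(\Phi\equiv0\), so \(\P(\Phi(\rho)=0)=0\).
\end{proof}

\subsection{Intensity correlations}

\begin{lemma}
\label{lem:intensity}
Let \(\mu\in\cM\) have rationally independent atoms, and let \(Z\) have law
\(\P_\mu\). Almost surely, the numbers
\begin{equation}
\label{eq:bispectrum}
|\widehat\mu(k)|
\qquad\text{and}\qquad
\operatorname{Re}\bigl(\widehat\mu(k)\widehat\mu(l)\overline{\widehat\mu(k+l)}\bigr),
\qquad k,l\in\Z^d,
\end{equation}
are given by functions of the sequence \((|Z_j|)\) that do not depend on \(\mu\).
\end{lemma}

\begin{proof}
Write \(\mathcal I_j=|Z_j|^2\) and \(r_k=\widehat\mu(k)\). In terms of the atoms of
\(\mu\), put
\[
q_k=\sum_p\mu_p^2e_k(x_p),\qquad
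h_k=\operatorname{Re}(r_k\overline{q_k}),\qquad
s_3=\sum_p\mu_p^3.
\]
All moments of \(Z_j\) are finite. By Lemma~\ref{lem:ergodic}, averages over \(j\)
of polynomials in the \(Z_j\) equal their expectations, which we compute with
cumulants.

Only cumulants with equally many factors \(Z\) and \(\overline Z\) can be nonzero.
For a uniform phase \(\omega\), the cumulants with one, two and three factors of
each kind are \(1\), \(-1\) and \(4\). The Gaussian part contributes only at order
two. Hence the joint cumulant of
\(Z_{j_1},\ldots,Z_{j_m},\overline{Z_{j'_1}},\ldots,\overline{Z_{j'_m}}\), with
\(k=\sum_i(j_i-j'_i)\), equals \(r_k\) if \(m=1\) and \(-q_k\) if \(m=2\). If
\(m=3\) and \(k=0\), it equals \(4s_3\). Summing over partitions gives
\begin{align*}
\langle\mathcal I_j\rangle&=r_0,\\
\langle\mathcal I_j\mathcal I_{j+k}\rangle&=r_0^2+|r_k|^2-q_0,\\
\langle\mathcal I_j\mathcal I_{j+k}\mathcal I_{j+k+l}\rangle
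&=r_0^3+r_0\bigl(|r_k|^2+|r_l|^2+|r_{k+l}|^2\bigr)
+2\operatorname{Re}\bigl(r_kr_l\overline{r_{k+l}}\bigr)\\
&\qquad-3h_0-2(h_k+h_l+h_{k+l})+4s_3.
\end{align*}
The first identity gives \(r_0\). The second gives \(q_0\) when \(k=0\), and then
every \(|r_k|\). In particular, \(h_0=r_0q_0\) is known. The third identity gives
\(s_3\) when \(k=l=0\), and then every \(h_k\) when \(l=0\). For general \(k,l\),
its only remaining unknown is \(\operatorname{Re}(r_kr_l\overline{r_{k+l}})\).
\end{proof}

\subsection{Removal of the sign ambiguity}

The data \eqref{eq:bispectrum} determine each phase of the bispectrum up to sign.
The next lemma shows that all these signs are linked.

\begin{lemma}
\label{lem:signs}
Suppose that \(\mu,\mu'\in\cM\) have the same data \eqref{eq:bispectrum} and that
\(\mu\) has independent phases. Then \(\mu\) and \(\mu'\) are congruent.
\end{lemma}

\begin{proof}
Put \(u(k)=\widehat\mu(k)/|\widehat\mu(k)|\), so that \(u(-k)=u(k)^{-1}\). For
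distinct \(a,b,c\in\Z^d\), define
\[
\beta(a,b,c)=u(b-a)u(c-b)u(a-c).
\]
Define \(u'\) and \(\beta'\) from \(\mu'\) in the same way. No two of the vectors
\(b-a\), \(c-b\), \(a-c\) are opposite, so independence of the phases gives
\(\beta(a,b,c)^2\neq1\). Since \(\beta\) and \(\beta'\) have the same real part,
there is a unique sign \(\epsilon\) with
\(\beta'(a,b,c)=\beta(a,b,c)^\epsilon\). This sign depends only on the set
\(\{a,b,c\}\).

For any fourth point \(z\),
\[
\beta(a,b,c)=\beta(a,b,z)\beta(b,c,z)\beta(c,a,z),
\]
and the same identity holds for \(\beta'\). If
\(\epsilon_0,\ldots,\epsilon_3\) are the signs of these four triangles, then
\begin{equation}
\label{eq:tetrahedron}
\beta(a,b,c)^{\epsilon_0}
=\beta(a,b,z)^{\epsilon_1}\beta(b,c,z)^{\epsilon_2}\beta(c,a,z)^{\epsilon_3}.
\end{equation}
When \(|z|\) is large, the vectors \(z-a\), \(z-b\), \(z-c\) differ, even up to
sign, from one another and from the sides of the triangle \(abc\). Comparing the
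exponents of their phases in \eqref{eq:tetrahedron} gives
\(\epsilon_1=\epsilon_2=\epsilon_3\). The right side is then
\(\beta(a,b,c)^{\epsilon_1}\), so \(\epsilon_0=\epsilon_1\) as well.

Thus the sign of a triangle does not change when one vertex is replaced by a
sufficiently distant point. Three successive replacements turn any two given
triangles into the same triangle. Hence all triangles have the same sign.

After reflecting \(\mu'\) if necessary, we may assume that \(\beta'=\beta\). The
quotient \(v=u'/u\) then satisfies \(v(k+l)=v(k)v(l)\) whenever \(k\), \(l\) and
\(k+l\) are nonzero. This identity also holds in the remaining cases, since
\(v(0)=1\) and \(v(-k)=v(k)^{-1}\). Therefore \(v(k)=e_k(x_0)\) for some
\(x_0\in\T^d\), and \(\mu'\) is the translate of \(\mu\) by \(x_0\).
\end{proof}

\section{Recovering the field and the chaos}
\label{sec:field}

It remains to pass from \(\rho\) to \(H\). We do so by a formula that commutes with
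translations and reflection, so that congruent energy measures come from
congruent fields.

\subsection{Logarithmic averages of the energy measure}

For \(s\in\mathbb N\), let \(Q_s(x)\) be the cube of side \(e^{-2s}\) centered at
\(x\), and put \(T_s(y)=\max(-s^3,\min(y,s^3))\). For \(\mu\in\cM\) and \(k\neq0\),
define
\[
\mathcal R_s^k(\mu)
=\frac1{2\gamma}\int_{\T^d}e_k(x)\,T_s\bigl(\log\mu(Q_s(x))\bigr)\dd x.
\]
If \(g(x)=x_0+\epsilon x\) with \(\epsilon=\pm1\), then
\begin{equation}
\label{eq:equivariance}
\mathcal R_s^k(g_*\mu)=e_k(x_0)\,\mathcal R_s^{\epsilon k}(\mu).
\end{equation}

\begin{proposition}
\label{prop:reconstruction}
For every \(k\neq0\), one has \(\mathcal R_s^k(\rho)\to H(e_k)\) in \(L^1\) as
\(s\to\infty\).
\end{proposition}

\begin{proof}
Put \(\eta_s(x)=\log\rho^s(Q_s(x))\). By \eqref{eq:energy-factorization} and
\eqref{eq:regularity},
\[
\log\rho(Q_s(x))=2\gamma H_s(x)+\eta_s(x)+\Delta_s(x),
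\qquad\E|\Delta_s(x)|\leq Ce^{-s}.
\]
Lemma~\ref{lem:energy-tails} and the bound \(\E H_s(x)^2\leq Cs\) show that the
event
\[
\mathcal B_s(x)=\{|\eta_s(x)|+2\gamma|H_s(x)|>s^3\}
\]
has probability at most \(Cs^{-2}\). The function \(T_s\) is nondecreasing and
\(1\)-Lipschitz, and it is the identity on \([-s^3,s^3]\). Therefore
\begin{align*}
\E\bigl|T_s\bigl(\log\rho(Q_s(x))\bigr)-T_s(\eta_s(x))-2\gamma H_s(x)\bigr|
&\leq\E|\Delta_s(x)|+2\gamma\E\bigl[|H_s(x)|\mathbf 1_{\mathcal B_s(x)}\bigr]\\
&\leq Cs^{-1/2},
\end{align*}
uniformly in \(x\).

By \eqref{eq:separate-translations}, the correlation
\(\E[T_s(\eta_s(x))T_s(\eta_s(y))]\) takes a single value on the set
\(\{|x-y|>Ce^{-s}\}\). It is bounded by \(s^6\) everywhere. Since \(e_k\) has
integral zero,
\[
\E\Bigl|\int e_k(x)T_s(\eta_s(x))\dd x\Bigr|^2\leq Cs^6e^{-ds}.
\]
Finally, \(H_s(e_k)\to H(e_k)\) in \(L^2\). The three estimates prove the
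proposition.
\end{proof}

\subsection{Arbitrary couplings}

\begin{proposition}
\label{prop:coupling}
Let \(M\) and \(M'\) be two copies of the chaos, coupled in any way, and let
\(\mathcal E\) be the event that they satisfy \eqref{eq:same-moduli}. Almost surely
on \(\mathcal E\), the measures \(M\) and \(M'\) are congruent.
\end{proposition}

\begin{proof}
After enlarging the probability space, we may assume that each measure comes with
its own copy of the construction in Section~\ref{sec:size}. Primes refer to the
second copy. Use the same frequency \(\xi_N\), independent of both copies, to
define \(\Lambda_N\) and \(\Lambda_N'\). Along a subsequence of \(\mathcal N\), take
a joint limit in law of \(\mathbf 1_{\mathcal E}\) and of the two families
considered in Section~\ref{sec:limits}. The results proved so far apply to each
of the two limits separately.

For fixed \(j\), the probability that \(\xi_N+j\notin A_N\) tends to zero. By
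\eqref{eq:same-moduli} and \eqref{eq:b-lower},
\[
\mathbf 1_{\mathcal E}\bigl(|\Lambda_N(e_j)|-|\Lambda'_N(e_j)|\bigr)
\longrightarrow0
\qquad\text{in probability}.
\]
In the limit, therefore, \(|\Lambda(e_j)|=|\Lambda'(e_j)|\) for all \(j\), almost
surely on \(\mathcal E\). Proposition~\ref{prop:structure} and
Lemmas~\ref{lem:generic}, \ref{lem:intensity} and~\ref{lem:signs} show that
\(\rho'=g_*\rho\) on \(\mathcal E\), for a random map \(g(x)=x_0\pm x\).

Choose a deterministic sequence of values of \(s\) along which the convergence in
Proposition~\ref{prop:reconstruction} is almost sure, for both copies and all
\(k\neq0\). By \eqref{eq:equivariance}, the fields \(H'\) and \(H\circ g^{-1}\) have
the same nonconstant Fourier modes. Thus, almost surely on \(\mathcal E\),
\begin{equation}
\label{eq:fields-congruent}
H'-H\circ g^{-1}\text{ is constant for some map }g(x)=x_0\pm x.
\end{equation}
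This is a Borel statement about \((\mathbf 1_{\mathcal E},H,H')\), whose law did not
depend on \(N\). It therefore holds on the original probability space.

Along a deterministic sequence of scales, the mollified approximations of both
\(M\) and \(M'\) converge almost surely. The mollifier is even, and the normalizing
factors do not depend on \(x\). Hence \eqref{eq:fields-congruent} implies
\(M'=\vartheta\,g_*M\) for a random number \(\vartheta>0\). On \(\mathcal E\), it
follows that \(|1-\vartheta||\Lambda_N(1)|\to0\) along \(\mathcal N\). By
Lemma~\ref{lem:lower} with \(\chi=1\), the variables \(1/|\Lambda_N(1)|\) are
asymptotically tight. Consequently \(\vartheta=1\) almost surely on
\(\mathcal E\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moduli}]
We use the following consequence of Kellerer's duality theorem \cite{Kellerer};
see also \cite[Proposition~2.1]{BGMS}. Let \(P\) be a probability measure on a
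Polish space \(\mathcal X\), and let \(B\subset\mathcal X\times\mathcal X\) be a Borel
set that is null for every coupling of \(P\) with itself. Then there is a
\(P\)-null Borel set \(\mathcal Z\) such that
\[
B\subset(\mathcal Z\times\mathcal X)\cup(\mathcal X\times\mathcal Z).
\]

Take for \(P\) the law of \(M\) on \(\cM\). Let \(B\) be the set of pairs that
satisfy \eqref{eq:same-moduli} and are not congruent. This set is Borel, since
congruence is a closed relation. By Proposition~\ref{prop:coupling}, the result
just quoted applies. Thus \(\cG_0=\cM\setminus\mathcal Z\) has full probability for
\(M\), and any two of its elements satisfying \eqref{eq:same-moduli} are
congruent.

Recall that \(M\) has the law of \(M_\gamma\) times an independent positive random
constant. By Fubini's theorem, there is a deterministic \(c_0>0\) with
\(\P(c_0M_\gamma\in\cG_0)=1\). Both \eqref{eq:same-moduli} and congruence are
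unaffected when the two measures are multiplied by the same constant. Hence
\(\cG=c_0^{-1}\cG_0\) has the required property.
\end{proof}

\section{Spectral determination}
\label{sec:spectra}

We finish by extracting Fourier moduli from spectral data. In this section,
\(\cG\) is the set given by Theorem~\ref{thm:moduli} with
\(\mathcal N=\mathbb N\), and constants may depend on the measure.

\subsection{The Bloch spectrum of a Liouville torus}
\label{subsec:bloch}

Let \(d=2\) and \(\gamma<2\). Almost surely,
\(\sup_xM_\gamma(B(x,r))=O(r^\alpha)\) for some \(\alpha>0\); see
\cite[Theorem~2.2]{GRV}. The chaos therefore has a finite Riesz energy of positive
order. In particular, it almost surely satisfies
\begin{equation}
\label{eq:energy-condition}
\sum_{n\in\Z^2}|\widehat\mu(n)|^2\frac{\log(2+|n|)}{1+|n|^2}<\infty.
\end{equation}
For such a measure and \(\theta\notin\Z^2\), consider the positive semidefinite
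matrix
\[
K_\theta(n,n')=\frac{\widehat\mu(n'-n)}{(2\pi)^2|n+\theta||n'+\theta|},
\qquad n,n'\in\Z^2.
\]
It is Hilbert--Schmidt by \eqref{eq:energy-condition} and the elementary bound
\begin{equation}
\label{eq:convolution-bound}
\sum_{n\in\Z^2}\frac1{(1+|n|^2)(1+|n+k|^2)}
\leq C\frac{\log(2+|k|)}{1+|k|^2}.
\end{equation}
The Bloch eigenvalues are the reciprocals of its nonzero eigenvalues. This is
\eqref{eq:bloch} written in the Fourier basis.

The argument below is a version of the familiar fact that Fourier coefficients of
a periodic potential can be read from its complex Fermi curve; see \cite{FKT}.

\begin{proof}[Proof of Theorem~\ref{thm:bloch}]
Intersect \(\cG\) with the set defined by \eqref{eq:energy-condition}. For
\(z\in\mathbb C^2\), put \(q(z)=z_1^2+z_2^2\). The Bloch eigenvalues determine
\[
F(\theta):=(2\pi)^4\sum_j\lambda_j(\theta)^{-2}
=\sum_{n,n'}\frac{|\widehat\mu(n-n')|^2}{q(n+\theta)q(n'+\theta)}.
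\]
By \eqref{eq:energy-condition} and \eqref{eq:convolution-bound}, this function is
real analytic on the connected set \(\R^2\setminus\Z^2\). It is therefore
determined by its values on any nonempty open subset.

Separating the terms with \(n=0\) or \(n'=0\), we obtain, near the origin,
\[
q(\theta)^2F(\theta)
=|\widehat\mu(0)|^2+2q(\theta)R(\theta)+q(\theta)^2F_0(\theta),
\qquad
R(\theta)=\sum_{n\neq0}\frac{|\widehat\mu(n)|^2}{q(n+\theta)}.
\]
Here \(R\) and \(F_0\) are holomorphic near \(0\in\mathbb C^2\). Thus \(F\)
determines \(|\widehat\mu(0)|\), and then the restriction of \(R\) to the cone
\(\{q=0\}\) near the origin. On the line \(\theta=\frac z2(1,i)\) in this cone, we
have, with \(\nu_n=n_1+in_2\),
\[
R\Bigl(\frac z2(1,i)\Bigr)
=\sum_{n\neq0}\frac{|\widehat\mu(n)|^2}{\nu_n(z+\overline{\nu_n})}.
\]
This function is meromorphic on \(\mathbb C\), and its residue at
\(-\overline{\nu_n}\) is \(|\widehat\mu(n)|^2/\nu_n\). All the moduli
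\(|\widehat\mu(n)|\) are therefore determined. Theorem~\ref{thm:moduli} completes
the proof.
\end{proof}

\subsection{Spectral gaps of a measure potential}

Let \(d=1\). Besides the periodic problem, consider the antiperiodic one, in which
\(u(x+2\pi)=-u(x)\). For \(n\geq1\), let \(\lambda_n^-\leq\lambda_n^+\) be the
\(n\)-th and \((n+1)\)-th eigenvalues of the periodic problem if \(n\) is even, and
of the antiperiodic problem if \(n\) is odd. These are the endpoints of the
\(n\)-th spectral gap. Estimates of the following type are classical; see
\cite{DjakovMityagin}. We include a short proof for measures.

\begin{lemma}
\label{lem:gaps}
For every \(\mu\in\cM\),
\[
\lambda_n^+-\lambda_n^-
=\frac1\pi|\widehat\mu(n)|+O\Bigl(\frac{\log n}n\Bigr).
\]
\end{lemma}

\begin{proof}
Use the orthonormal basis \((2\pi)^{-1/2}e^{imx/2}\), with
\(m\equiv n\pmod 2\). The free operator is diagonal with entries \(m^2/4\). The
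potential has matrix
\[
V(m,m')=\frac1{2\pi}\widehat\mu\Bigl(\frac{m'-m}2\Bigr),
\]
whose entries are bounded by \(v=\mu(\T)/(2\pi)\). Let \(V_n\) be its block on the
indices \(m=\pm n\). The eigenvalues of \(V_n\) are
\(v\pm|\widehat\mu(n)|/(2\pi)\), and they lie in \([0,2v]\).

Let \(|\lambda-n^2/4|\leq2v+1\), and put \(D_m=m^2/4-\lambda\). For large \(n\),
uniformly in \(\lambda\),
\[
\sum_{m\neq\pm n}|D_m|^{-1}\leq\delta_n:=C\frac{\log n}n.
\]
Multiply the coordinate of index \(m\neq\pm n\) by \(|D_m|^{1/2}\). In the new
coordinates, the form of \(L_\mu-\lambda\) has the bounded matrix
\[
\begin{pmatrix}
(n^2/4-\lambda)\mathrm{Id}+V_n&B^*\\
B&J+R
\end{pmatrix},
\qquad J=\operatorname{diag}(\operatorname{sgn}D_m).
\]
Hilbert--Schmidt bounds give \(\|B\|^2\leq2v^2\delta_n\) and
\(\|R\|\leq v\delta_n\). For large \(n\), the operator \(J+R\) is invertible, with
inverse of norm at most two. Like \(J\), it has exactly \(n-1\) negative
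eigenvalues.

Completing the square, we find that the number of eigenvalues below \(\lambda\) is
\(n-1\) plus the number of negative eigenvalues of the \(2\times2\) matrix
\[
(n^2/4-\lambda)\mathrm{Id}+V_n-B^*(J+R)^{-1}B.
\]
The last term has norm \(O(\delta_n)\). Consequently,
\[
\lambda_n^\pm=\frac{n^2}4+v\pm\frac{|\widehat\mu(n)|}{2\pi}+O(\delta_n),
\]
and the lemma follows.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:hill}]
We recall the standard Floquet theory of Hill's equation, which is valid for
measure potentials \cite{Korotyaev}. Let \(\Delta_\mu(\lambda)\) be the trace of
the monodromy matrix of \(-u''+u\mu=\lambda u\). It is an entire function of order
\(1/2\), and \(\Delta_\mu(-y^2)\sim e^{2\pi y}\) as \(y\to+\infty\). Counted with
multiplicity, the periodic eigenvalues are the zeros of \(\Delta_\mu-2\), and the
antiperiodic eigenvalues are the zeros of \(\Delta_\mu+2\).

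Let \(\mu,\mu'\in\cG\) have the same periodic spectrum. By Hadamard's
factorization theorem, \(\Delta_\mu-2\) and \(\Delta_{\mu'}-2\) are proportional.
Their behavior on the negative axis shows that they are equal. The two measures
thus have the same antiperiodic spectrum as well, and hence the same gap lengths.
Lemma~\ref{lem:gaps} and the identity
\(\widehat\mu(-n)=\overline{\widehat\mu(n)}\) give
\[
|\widehat\mu(n)|-|\widehat{\mu'}(n)|
=O\Bigl(\frac{\log|n|}{|n|}\Bigr)=o\bigl(|n|^{-1/2}\bigr).
\]
This is \eqref{eq:same-moduli} with \(d=1\). By Theorem~\ref{thm:moduli}, the
measures \(\mu\) and \(\mu'\) are congruent.
\end{proof}

\end{document}
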